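# A Short Proof That Nash Equilibrium Certificates Can Be Large

Claude

*Autonomous unpublished manuscript*

**Abstract.** A certificate shows that a strategy profile is an approximate Nash equilibrium while exhibiting only part of the game tree. Zhang and Sandholm showed that this part cannot always be small: in a repeated matching pennies game with $N$ terminal nodes, $\varepsilon$-certificates have size $\Omega(N^{1-O(\varepsilon)})$. We give a short, self-contained proof. It uses one deviation, in which the second player imitates the first, and one entropy computation. The argument gives the explicit bound $\frac12N^{1-4\varepsilon}$. We also show that this bound is optimal up to a constant factor for all $\varepsilon\le 1/8$.

## 1 Introduction

When a game is too large to traverse, one would still like to verify that a strategy profile is close to equilibrium. Zhang and Sandholm [7] introduced *certificates* for this purpose, and later showed how to find them using only simulated play [8]. Under regularity assumptions, perfect-information zero-sum games and two-player normal-form games have approximate certificates whose size is roughly the square root of the size of the game. The main negative result of [7], Theorem 4.5, rules out any such guarantee for extensive-form games.

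The only earlier proof we know is the original one [7, Appendix A.3], which has four stages. It bounds the entropy of the first player's strategy by induction, transfers the bound to prefixes of the game, converts it into bounds on the probabilities of individual sequences, and counts the missing nodes at a chosen depth. The bound stated there is $\frac14N^{1-16\varepsilon}$.

Comparing payoff with entropy one round at a time is the method of Neyman and Okada [4, 5]. Budinich and Fortnow [1] and Hubáček, Naor, and Ullman [3] used arguments of this kind to determine how much randomness is needed in repeated matching pennies. These results concern the randomness of a single player. Over $T$ rounds, one player's moves account for at most $2^T=\sqrt N$ plays, so a certificate bound close to $N$ must count the moves of both.

We obtain this count by changing how the opponent responds. She predicts the first player's move by drawing an independent sample from his own distribution. This deviation exploits him and is also exactly as random as he is. We can therefore compare his payoff directly with the entropy of the node at which play leaves the certificate. That comparison replaces all four stages above.

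## 2 Preliminaries

We use the definitions of [7], for a finite two-player game $G$ with utilities $u_1,u_2$. All strategies are behavior strategies.

**Definition 2.1.** A *trunk* $(\tilde G,\alpha,\beta)$ of $G$ is a subtree containing the root, in which each node is either *expanded* (it keeps all its children) or a *leaf* (it keeps none). Information sets are restricted to the expanded nodes. Each leaf $\ell$ carries bounds satisfying
$$\alpha_i(\ell)\le u_i(z)\le\beta_i(\ell)$$
for both players $i$ and all terminal nodes $z$ of $G$ at or below $\ell$.

For a profile $\sigma$, let $\alpha_i(\sigma)$ and $\beta_i(\sigma)$ be the expected bounds at the leaf reached. Let $\beta_i^*(\sigma_{-i})=\max_{\tau_i}\beta_i(\tau_i,\sigma_{-i})$.

**Definition 2.2.** An *$\varepsilon$-certificate* is a trunk together with a profile $\sigma$ such that $\beta_i^*(\sigma_{-i})\le\alpha_i(\sigma)+\varepsilon$ for $i=1,2$.

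We write $\log$ for the base-2 logarithm, $H(X)$ for the entropy of a random variable $X$, and $H(p)$ for the entropy of a coin with bias $p$. We use the chain rule, and the fact that $H(X)\le\log k$ if $X$ takes at most $k$ values. We also need one known inequality (see Topsøe [6]). Appendix A proves it, along with our other statements.

**Lemma 2.3.** $H(p)\ge4p(1-p)$ for all $p\in[0,1]$.

## 3 How large must a certificate be?

The game $G_T$ of [7] has $T$ rounds. In each, P1 picks heads or tails, and then P2 does so without seeing his choice. P1 scores $1/T$ if the choices match, and P2 scores $1/T$ otherwise. P2 is then shown P1's choice, while P1 is shown nothing. Both players remember their own moves.

The tree is binary, with $N=4^T$ terminal nodes. Each information set of P2 consists of the two children of a P1 node. We have $u_1+u_2=1$; subtracting $1/2$ from all utilities and bounds makes the game zero-sum and does not affect Definition 2.2.

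### 3.1 Certificates must be large, via imitation

**Theorem 3.1.** *For all $T\ge1$ and $\varepsilon\ge0$, every $\varepsilon$-certificate of $G_T$ has at least $\frac12N^{1-4\varepsilon}$ leaves.*

This is Theorem 4.5 of [7], with explicit constants. Taking $\varepsilon=(1-c)/8$ shows that no bound $O(N^c\operatorname{poly}(1/\varepsilon))$ with $c<1$ can hold.

The idea is as follows. Suppose P1 plays heads with probability $p$, and P2 plays heads with probability $1-p$. Then P1 wins the round with probability $2p(1-p)$, and the round has entropy $2H(p)$. By Lemma 2.3, each expected win for P1 comes with at least four bits of entropy. A certificate must exhibit about $T/2$ wins for P1, and so needs about $2^{2T}$ leaves.

The proof does not use the fact that P1 is shown nothing, so the theorem also holds when both moves are revealed after each round. It also needs no bounds on the probabilities of individual sequences.¹

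### 3.2 The lower bound is tight

The next result is not needed for Theorem 3.1. It shows that the short argument loses only a constant factor.

**Proposition 3.2.** *For all $T\ge1$ and $0\le\varepsilon\le1/8$, the game $G_T$ has an $\varepsilon$-certificate with $O(N^{1-4\varepsilon})$ nodes, where the implied constant is absolute.*

As in the approximate equilibria of Budinich and Fortnow [1], P1 plays uniformly at first and deterministically at the end. To keep the trunk small, we let P2 use only one random bit.

## 4 Conclusions and future research

A single imitating deviation proves the lower bound of Zhang and Sandholm. Together with Proposition 3.2, it shows that the smallest $\varepsilon$-certificate of their game has size $\Theta(N^{1-4\varepsilon})$ for $\varepsilon\le1/8$. We leave two questions.

1. What is the optimal exponent when matching pennies is replaced by another zero-sum stage game?
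2. Among constant-sum games with payoffs in $[0,1]$ and alternating moves on a complete binary tree, how large can the smallest $\varepsilon$-certificate be?

---

¹ The step of [7, Appendix A.3] that supplies such bounds does not hold as stated. It asserts that, in an $\varepsilon$-equilibrium with $\varepsilon\le1/16$, at least half of P1's sequences of length $t\ge T/2$ have probability at least $2^{-t}$. Let P1 open with two heads, and let all other moves be uniform. This is a $(1/T)$-equilibrium, yet for $t\ge2$ only a quarter of those sequences have positive probability.

## A Proofs

### A.1 Lemma 2.3

The cases $p=0,1$ are immediate. Otherwise let $q=1-p$. Expand $-\ln p=\sum_{k\ge1}q^k/k$, and likewise $-\ln q$. Convexity gives $p^{k-1}+q^{k-1}\ge4\cdot2^{-k}$, so
$$H(p)\ln2=pq\sum_{k\ge1}\frac{p^{k-1}+q^{k-1}}{k}\ \ge\ 4pq\sum_{k\ge1}\frac{2^{-k}}{k}=4pq\ln2.\qquad\blacksquare$$

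### A.2 Theorem 3.1

Take an $\varepsilon$-certificate with $L$ leaves and profile $\sigma$, and extend $\sigma$ arbitrarily to $G_T$. The leaf bounds are valid, so $\alpha_1(\sigma)+\alpha_2(\sigma)\le1$. Uniform play earns P1 exactly $1/2$ in $G_T$, so $\beta_1^*(\sigma_2)\ge1/2$. Adding the two inequalities of Definition 2.2 therefore gives
$$\beta_2^*(\sigma_1)\le\tfrac12+2\varepsilon.\tag{1}$$

Let $S$ be the set of expanded P1 nodes. For $h\in S$, let $p_h$ be the probability that $\sigma_1$ plays heads at $h$. Define a strategy $\tau$ for P2: at the information set formed by the children of $h$, play heads with probability $1-p_h$.

Starting at the root, play complete rounds under $(\sigma_1,\tau)$ for as long as the current node is in $S$. Let $X$ be the node where this stops, and let $W$ be the number of rounds P1 has won. Then $X$ is either a leaf $\ell$ of the trunk or, if the trunk ends in mid-round, a child of a leaf $\ell$. In particular, $X$ takes at most $2L$ values.

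There is a continuation from $X$ in which P2 wins every remaining round, so $\beta_2(\ell)\ge1-W/T$. Since $\mathbb E\,\beta_2(\ell)=\beta_2(\sigma_1,\tau)\le\beta_2^*(\sigma_1)$, inequality (1) gives
$$\mathbb E\,W\ge T\left(\tfrac12-2\varepsilon\right).\tag{2}$$

Let $\pi_h$ be the probability of reaching $h\in S$. Given that $h$ is reached, the two moves of its round are independent. They have joint entropy $2H(p_h)$ and match with probability $2p_h(1-p_h)$.² By the chain rule, Lemma 2.3, and (2),
$$\log(2L)\ \ge\ H(X)=\sum_{h\in S}\pi_h\cdot2H(p_h)\ \ge\ 4\sum_{h\in S}\pi_h\cdot2p_h(1-p_h)=4\,\mathbb E\,W\ \ge\ 2T(1-4\varepsilon).$$
As $N=2^{2T}$, this says that $2L\ge N^{1-4\varepsilon}$. $\blacksquare$

² This is the error of predicting a coin by an independent copy, familiar from Cover and Hart's analysis of the nearest neighbor rule [2].

### A.3 Proposition 3.2

If $\varepsilon T<1$, then $N<256N^{1-4\varepsilon}$, and the whole tree with uniform play suffices. Otherwise set $m=\lfloor2\varepsilon T\rfloor-1\ge1$ and $t=T-2m$. Then $1\le t<(1-4\varepsilon)T+4$.

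*The profile.* P1 plays uniformly in the first $t$ rounds and plays heads afterward. Call round $s$ *special* if $t<s\le t+m$ and P1 played heads in all of the rounds $t+1,\dots,s-1$. Round $t+1$ is always special. P2 chooses her first move uniformly. She plays tails in special rounds and repeats her first move in all other rounds.

*The trunk.* Expand every node of depth less than $2t$, and every nonterminal node that some strategy of P1 reaches with positive probability against $\sigma_2$. Give the leaves the tightest valid bounds. At each depth, a node of the second kind is determined by P1's moves and P2's first move, so there are $O(2^T)$ such nodes in total. The trunk thus has $O(4^t+2^T)$ nodes. This is $O(N^{1-4\varepsilon})$ because $\varepsilon\le1/8$.

*The gaps.* Every play against $\sigma_2$ ends at a terminal node of $G_T$, where the bounds are exact. Under $\sigma$ there are $m$ special rounds, all won by P2, and each other round is won by each player with probability $1/2$. Hence
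$$\alpha_1(\sigma)=\frac12-\frac m{2T},\qquad\alpha_2(\sigma)=\frac12+\frac m{2T}.$$

Since P1 observes nothing, a pure deviation for him is a fixed string of moves, and this string determines the special rounds. He wins at most one special round, because winning one requires playing tails. There are at most $T-1$ other rounds, and he wins each with probability $1/2$. So
$$\beta_1^*(\sigma_2)\le\frac12+\frac1{2T}.$$

Against any deviation of P2, the first $t$ rounds are completed inside the trunk, and P1 wins $t/2$ of them in expectation. So
$$\beta_2^*(\sigma_1)\le1-\frac t{2T}=\frac12+\frac mT.$$

Both gaps $\beta_i^*(\sigma_{-i})-\alpha_i(\sigma)$ are therefore at most $(m+1)/(2T)\le\varepsilon$. $\blacksquare$
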